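# Point vortices of one sign never collapse in a smooth bounded domain, but four vortices of mixed signs can collapse with the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any number of point vortices of the same sign exist for all time in every bounded planar domain with $C^{2,1}$ boundary, for all initial data. This was previously known in the disk and the half-plane, and for two vortices in smooth domains. For arbitrary signs we prove a continuation criterion that involves only the distance between vortices of opposite signs. Finally, we construct four vortices in the disk, three positive and one negative, that collapse with the boundary in finite time. Two of the trajectories have no limit.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded domain with $C^{2,1}$ boundary and $M\ge0$ holes. Put $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $x^\perp=(-x_2,x_1)$. Write the Dirichlet Green function of $\Delta$ and the Robin function as
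$$G(x,y)=\tfrac1{2\pi}\log|x-y|+\gamma(x,y),\qquad \tilde\gamma(x)=\gamma(x,x).$$
The point-vortex system with intensities $a_1,\dots,a_N\neq0$ is
$$\dot x_i=\sum_{j\ne i}a_j\nabla_1^\perp G(x_i,x_j)+\frac{a_i}2\nabla^\perp\tilde\gamma(x_i)+\sum_{m=1}^Mc_m\nabla^\perp h_m(x_i).\tag{1.1}$$
Here $\nabla_1$ acts on the first variable. The $\nabla^\perp h_m$ are the basic harmonic fields, so each $h_m$ is harmonic and locally constant on $\partial\Omega$. The coefficients are $c_m=b_m+\sum_ja_jw_m(x_j)$, where the $b_m\in\mathbb R$ are the circulations around the holes and the $w_m$ are the harmonic measures of the holes.

Initial positions are always distinct points of $\Omega$. Following [DGI], a solution on $[0,T)$ with $T<\infty$ *collapses with the boundary* if $\liminf_{t\to T}d(x_i(t))=0$ for some $i$.

### Previous results

- Donati [D] proved global existence for almost every initial configuration in $C^{2,\alpha}$ bounded domains.
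- Donati, Godard-Cadillac and Iftimie [DGI] proved global existence for all configurations of positive vortices in the disk and the half-plane. In general $C^3$ domains they obtained only a necessary condition for collapse, and left global existence open. They also left open whether collapses with the boundary exist at all, for any intensities.
- Fejoz and Wang [FW, Theorem A] treated $N=2$ in $C^\infty$ bounded domains. They proved global existence and, moreover, that every orbit is relatively compact.
- Yang [Y1] excluded collapse with the boundary for three vortices of arbitrary signs in the half-plane. See [Y2] for the quadrant.

### New results

**Theorem 1.** *Let $\Omega$ be a bounded $C^{2,1}$ domain, let $N$ and the $b_m$ be arbitrary, and let all $a_i$ have the same sign. Then every solution of (1.1) exists for all $t\in\mathbb R$. Moreover,*
$$\sum_i|a_i|\,d(x_i(t))\ \ge\ C_\Omega^{-1}e^{-C_\Omega\Gamma|t|}\sum_i|a_i|\,d(x_i(0)),\qquad \Gamma=\sum_i|a_i|+\sum_m|b_m|,\tag{1.2}$$
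*where $C_\Omega$ depends only on $\Omega$.*

This covers all the bounded domains considered in [DGI]. Global existence is a special case of the following criterion. Let
$$d_\pm(t)=\min\{|x_i(t)-x_j(t)|:\ a_ia_j<0\},\qquad\min\emptyset=\infty .$$

**Theorem 2.** *Let $\Omega$ be a bounded $C^{2,1}$ domain and let the $a_i\ne0$ be arbitrary. If a solution of (1.1) has finite maximal time of existence $T$, then*
$$\int_0^T\frac{dt}{d_\pm(t)^2}=\infty .$$

No hypothesis on partial sums of the intensities is needed. At the self-similar rate $d_\pm\asymp\sqrt{T-t}$, the integral diverges only logarithmically.

Interior collisions of vortices of mixed signs are known in bounded domains [GP]. The next theorem shows that the sign hypothesis is also needed to exclude collapse with the boundary.

**Theorem 3.** *In the unit disk, (1.1) with intensities $(1,-1,1,1)$ has a solution on an interval $[0,T)$, $T<\infty$, such that $x_3(t),x_4(t)\to0$ as $t\to T$ and*
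$$\liminf_{t\to T}|x_j(t)|=0,\qquad\limsup_{t\to T}|x_j(t)|=1\qquad(j=1,2).$$

To my knowledge, this is the first example of a collapse with the boundary, and the first of a collapse in which the trajectories do not converge. The example has $a_1+a_2=0$. By [DG], such oscillations are impossible unless some partial sum of the intensities vanishes. Whether $d(x_i(t))$ can *converge* to $0$ in finite time for mixed signs is not decided here.

### Methods and credit

As in [DGI], we apply Grönwall's inequality to a weighted sum of distances to the boundary. Their argument needs an exact symmetry of the domain. We replace the symmetry by a divergence-free vector field that is tangent to $\partial\Omega$ and whose strain vanishes on $\partial\Omega$. A form of Schiffer's interior variation formula [Sc] shows that $G$ is nearly invariant under this field.

In Theorem 3, a fast dipole repeatedly passes a rotating pair, and both shrink at each passage. The idea of a fast messenger comes from non-collision singularities in celestial mechanics [G, X]. Between passages the dipole splits at the wall and re-forms, a motion described in [DGK, FW]. We prove all the estimates on this motion that we use.

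## 2. An approximate symmetry of the Green function

In this section, constants depend only on $\Omega$. By Schauder theory, $h_m\in C^2(\overline\Omega)$ and $G(\cdot,y)\in C^2(\overline\Omega\setminus\{y\})$. We use the classical estimate for bounded $C^2$ planar domains [CZ, Chapter 6]:
$$|G(x,y)|\le C\log\Big(1+\frac{d(x)d(y)}{|x-y|^2}\Big).$$
It implies
$$|\nabla_1G(x,y)|\le\frac{C\,d(y)}{|x-y|\,\big(|x-y|+d(y)\big)}.\tag{2.1}$$
To see this, suppose first that $|x-y|\ge d(y)/4$. Then $d(x)\le5|x-y|$, so on $B(x,d(x)/10)$ the function $G(\cdot,y)$ is harmonic and bounded by $Cd(x)d(y)/|x-y|^2$. The interior gradient estimate gives (2.1). Suppose next that $|x-y|<d(y)/4$. The harmonic function $\gamma(\cdot,y)+\frac1{2\pi}\log d(y)$ is bounded by $C$ on $\partial B(y,d(y)/2)$. Hence $|\nabla_1\gamma(x,y)|\le C/d(y)$, which again gives (2.1).

**Lemma 4.** *There is $\psi\in C^{2,1}(\overline\Omega)$ with $C^{-1}d\le\psi\le Cd$ such that the field $X=\nabla^\perp\psi$ has strain $S=\frac12(DX+DX^T)$ satisfying $|S|\le Cd$.*

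*Proof.* In a collar of $\partial\Omega$, the nearest-point projection is $C^{1,1}$, and $\nabla d$ is the inner normal composed with this projection. So $d$ is $C^{2,1}$ in the collar. Since $|\nabla d|=1$,
$$D^2d=(\Delta d)\,\nabla^\perp d\otimes\nabla^\perp d .$$
Let $q$ be the Whitney extension of the Lipschitz function $\Delta d|_{\partial\Omega}$. It is Lipschitz, it is smooth off $\partial\Omega$, and $|D^jq|\le C_jd^{1-j}$ for $j\ge1$ [St, Chapter VI, §2]. Put
$$\psi_0=d+\tfrac12qd^2 .$$
By the Leibniz rule, the third derivatives of $\psi_0$ are bounded. Since $q-\Delta d=O(d)$,
$$D^2\psi_0=D^2d+q\,\nabla d\otimes\nabla d+O(d)=q\,\mathrm{Id}+O(d).$$
Let $\zeta$ be a smooth cutoff with values in $[0,1]$, equal to $1$ near $\partial\Omega$ and supported in a collar where $\psi_0\ge d/2$. Set $\psi=\zeta\psi_0+1-\zeta$. The entries of $S$ are $\pm\partial_{12}\psi$ and $\frac12(\partial_{11}-\partial_{22})\psi$, and these are $O(d)$. ∎

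The field $X$ is divergence-free and tangent to $\partial\Omega$. Define the symmetric kernel
$$K(x,y)=X(x)\cdot\nabla_1G(x,y)+X(y)\cdot\nabla_1G(y,x).$$

**Proposition 5.** *For distinct $x,y\in\Omega$,*
$$|K(x,y)|\le C\min\{d(x),d(y)\},\tag{2.2}$$
$$|X(x)\cdot\nabla\tilde\gamma(x)|\le Cd(x),\qquad|X(x)\cdot\nabla h_m(x)|\le Cd(x),\tag{2.3}$$
$$|X(x)\cdot\nabla_1G(x,y)|\le Cd(x)\,|x-y|^{-2}.\tag{2.4}$$

*Proof. Step 1: an integral formula.* Let $u=G(\cdot,x)$, $v=G(\cdot,y)$ and
$$V=(X\cdot\nabla u)\nabla v+(X\cdot\nabla v)\nabla u-(\nabla u\cdot\nabla v)X .$$
Away from $x$ and $y$ we have $\operatorname{div}V=2\nabla u\cdot S\nabla v$. On $\partial\Omega$ the normal component of $V$ vanishes, because $X$ is tangent and $u=v=0$ there.

At the point $x+\epsilon\nu$ with $|\nu|=1$, we have $\nabla u=\nu/(2\pi\epsilon)+O(1)$, and therefore
$$V\cdot\nu=\frac{X(x)\cdot\nabla v(x)}{2\pi\epsilon}+O(1).$$
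The analogous formula holds near $y$. Apply the divergence theorem outside two small disks and let $\epsilon\to0$:
$$K(x,y)=-2\int_\Omega\nabla_1G(z,x)\cdot S(z)\nabla_1G(z,y)\,dz .$$

*Step 2: away from the diagonal.* The distance $d(z)$ is at most both $|z-x|+d(x)$ and $|z-y|+d(y)$. Hence
$$\frac{d(z)}{(|z-x|+d(x))(|z-y|+d(y))}\le\frac2{|z-x|+|z-y|}.$$
By (2.1), Lemma 4 and scaling,
$$|K(x,y)|\le C\int_{\mathbb R^2}\frac{d(x)d(y)\,dz}{|z-x||z-y|(|z-x|+|z-y|)}=C'\,\frac{d(x)d(y)}{|x-y|}.$$
If $|x-y|\ge d(y)/2$, then $d(x)\le3|x-y|$, and so $|K(x,y)|\le Cd(y)$.

*Step 3: near the diagonal.* Fix $y$ and let $U$ be the closed disk of centre $y$ and radius $d(y)/2$. Consider the infinitesimal rigid motion
$$X_y(x)=X(y)+(DX(y)-S(y))(x-y).$$
By Lemma 4, $|X(x)-X_y(x)|\le Cd(y)|x-y|$ on $U$. Set
$$k(x)=X_y(x)\cdot\nabla_1G(x,y)+X(y)\cdot\nabla_1G(y,x).$$
By (2.1), $|K(x,y)-k(x)|\le Cd(y)$ on $U\setminus\{y\}$.

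Since $(X_y(x)-X(y))\cdot(x-y)=0$, the logarithmic parts of $G$ cancel in $k$:
$$k(x)=X_y(x)\cdot\nabla_1\gamma(x,y)+X(y)\cdot\nabla_1\gamma(y,x).$$
The operator $X_y\cdot\nabla$ commutes with $\Delta$, so $k$ is harmonic in $\Omega$. By Step 2, $|k|\le Cd(y)$ on $\partial U$. By the maximum principle, the same bound holds on $U$.

Thus $|K(x,y)|\le Cd(y)$ for all $x\neq y$, and (2.2) follows by symmetry. Since $k(y)=X(y)\cdot\nabla\tilde\gamma(y)$, we also get the first bound in (2.3). The second holds because $X\cdot\nabla h_m$ belongs to $C^1(\overline\Omega)$ and vanishes on $\partial\Omega$. Finally,
$$X(x)\cdot\nabla_1G(x,y)=K(x,y)-X(y)\cdot\nabla_1G(y,x),$$
so (2.4) follows from (2.1), (2.2) and the boundedness of $\Omega$. ∎

## 3. Proofs of Theorems 1 and 2

Constants may now depend also on the $a_i$ and $b_m$. Let $\mathcal P=\{i:a_i>0\}$. For nonempty $P\subset\mathcal P$ put
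$$\Psi_P=\sum_{i\in P}a_i\psi(x_i),\qquad\delta_P=\min_{i\in P,\,j\notin P}|x_i-x_j| .$$
Since $\nabla\psi\cdot\nabla^\perp F=-X\cdot\nabla F$ for any function $F$, equation (1.1) gives
$$\begin{aligned}-\dot\Psi_P={}&\sum_{\substack{i,j\in P\\ i<j}}a_ia_jK(x_i,x_j)+\sum_{i\in P,\,j\notin P}a_ia_jX(x_i)\cdot\nabla_1G(x_i,x_j)\\&+\sum_{i\in P}a_iX(x_i)\cdot\Big(\frac{a_i}2\nabla\tilde\gamma(x_i)+\sum_mc_m\nabla h_m(x_i)\Big).\end{aligned}\tag{3.1}$$
By Proposition 5,
$$|\dot\Psi_P|\le C(1+\delta_P^{-2})\,\Psi_P.\tag{3.2}$$

**Proof of Theorem 2.** Consider a solution on $[0,T)$ such that
$$\Lambda:=\int_0^T(1+d_\pm^{-2})\,dt<\infty .$$
We show that it stays in a compact set of configurations, and hence extends past $T$. Steps 1 and 2 are written for the positive vortices. The negative ones are treated identically, with weights $|a_i|$.

*Step 1: the vortices stay away from the boundary.* Let $n=|\mathcal P|$ and $\Psi^0=\min_{i\in\mathcal P}a_i\psi(x_i(0))$. For $1\le k\le n$ put
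$$m_k=\inf\{\Psi_P(t):\ 0\le t<T,\ P\subset\mathcal P,\ |P|=k\}.$$
We prove $m_k>0$ by downward induction. Since $\delta_{\mathcal P}=d_\pm$, (3.2) gives $m_n\ge\Psi^0e^{-C\Lambda}$.

Suppose $m_{k+1}>0$, and let $P\subset\mathcal P$ with $|P|=k$. Put $a^*=\max|a_i|$ and $\eta=\min|a_i|/(4a^*)$. At any time when $\Psi_P\le\eta m_{k+1}$, we have for $i\in P$ and $j\in\mathcal P\setminus P$
$$\psi(x_i)\le\frac{m_{k+1}}{4a^*},\qquad\psi(x_j)=\frac{\Psi_{P\cup\{j\}}-\Psi_P}{a_j}\ge\frac{m_{k+1}}{2a^*}.$$
Since $\psi$ is Lipschitz, $\delta_P\ge\min\{d_\pm,\,m_{k+1}/C\}$ at such times. Integrating (3.2) over the intervals on which $\Psi_P<\eta m_{k+1}$ gives
$$m_k\ge\min\{\Psi^0,\eta m_{k+1}\}\exp\big(-C\Lambda-CTm_{k+1}^{-2}\big)>0 .$$
Hence $m_1>0$. So all vortices, of either sign, stay in a compact set $\Omega'\subset\Omega$. From now on constants may depend on $\Omega'$.

*Step 2: vortices of the same sign stay apart.* Let
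$$\mathcal E=\sum_{i<j,\ i,j\in\mathcal P}a_ia_j\log|x_i-x_j| .$$
For $i\in\mathcal P$ we have $\dot x_i=\frac1{2\pi a_i}\nabla_{x_i}^\perp\mathcal E+F(t,x_i)$, where
$$F(t,x)=\sum_{l\notin\mathcal P}\frac{a_l(x-x_l)^\perp}{2\pi|x-x_l|^2}+\sum_{l=1}^Na_l\nabla_1^\perp\gamma(x,x_l)+\sum_mc_m\nabla^\perp h_m(x).$$
The last two sums are uniformly Lipschitz on $\Omega'$. For the first sum, use the identity $\big|\frac u{|u|^2}-\frac v{|v|^2}\big|=\frac{|u-v|}{|u||v|}$. We obtain
$$|F(t,x_i)-F(t,x_j)|\le C(1+d_\pm^{-2})|x_i-x_j|\qquad(i,j\in\mathcal P).$$
Therefore
$$|\dot{\mathcal E}|=\Big|\sum_{i<j,\ i,j\in\mathcal P}a_ia_j\frac{(x_i-x_j)\cdot(F(t,x_i)-F(t,x_j))}{|x_i-x_j|^2}\Big|\le C(1+d_\pm^{-2}),$$
and $\mathcal E$ is bounded. Each term of $\mathcal E$ is bounded above, so each is also bounded below.

*Step 3: vortices of opposite signs stay apart.* Suppose both signs occur. By Steps 1 and 2, all speeds are at most $C/d_\pm$, so $d_\pm^2$ is Lipschitz on $[0,T)$. If $\liminf_{t\to T}d_\pm=0$, then $d_\pm^2\le C(T-t)$, which contradicts $\Lambda<\infty$. ∎

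**Proof of Theorem 1.** Here $d_\pm\equiv\infty$, so Theorem 2 gives existence for all $t\ge0$. Changing the signs of all $a_i$ and $b_m$ reverses time, which gives existence for $t\le0$ and lets us assume $a_i>0$.

Take $P=\{1,\dots,N\}$ in (3.1). The second sum is empty and $|c_m|\le\Gamma$. So Proposition 5 gives $|\dot\Psi_P|\le C_\Omega\Gamma\,\Psi_P$. Since $\psi\asymp d$, this proves (1.2). ∎

## 4. Proof of Theorem 3

Vortices 3 and 4 will form a rotating pair of size $\lambda$ near the origin. Vortices 1 and 2 will form a dipole of size about $\mu\lambda$, with $\mu$ small and fixed. In one cycle, of duration $O(\lambda)$, the dipole travels to the wall, splits, re-forms at the antipodal point, and comes back past the pair. The passage multiplies $\lambda$ by a factor that depends on the phase of the pair. We find an orbit along which $\lambda$ decreases geometrically.

### 4.1 Set-up

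We use complex positions $z_j$ and multiply the intensities by $2\pi$, which only rescales time. With $(\varepsilon_j)=(1,-1,1,1)$, the system is
$$\dot{\bar z}_j=-i\sum_{k\ne j}\frac{\varepsilon_k}{z_j-z_k}-ig(z_j),\qquad g(z)=\sum_{k=1}^4\frac{\varepsilon_k\bar z_k}{1-z\bar z_k}.\tag{4.1}$$
Equivalently, $\varepsilon_j\dot z_j=\nabla_{z_j}^\perp H$, where
$$H=\sum_{j<k}\varepsilon_j\varepsilon_k\log\Big|\frac{z_j-z_k}{1-z_j\bar z_k}\Big|-\frac12\sum_j\log(1-|z_j|^2).$$
The system is rotation invariant, and it conserves $H$ and $I=\sum\varepsilon_j|z_j|^2$.

Write
$$z_1=Y+h,\quad z_2=Y-h,\quad z_3=Z+\xi,\quad z_4=Z-\xi,\qquad\xi=|\xi|e^{i\chi/2},$$
with $\chi$ real and continuous along trajectories. Put
$$p(z)=\frac1{z-z_3}+\frac1{z-z_4}+g(z),\qquad f(z)=\frac1{z-z_1}-\frac1{z-z_2}+g(z).$$
Then
$$\dot{\bar z}_j=\frac i{2h}-ip(z_j)\qquad(j=1,2),\tag{4.2}$$
$$\dot{\bar\xi}=-\frac i{2\xi}-\frac i2\big(f(z_3)-f(z_4)\big),\qquad\dot{\bar Z}=-\frac i2\big(f(z_3)+f(z_4)\big).\tag{4.3}$$

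Let $\mu>0$ be a sufficiently small absolute constant, and set
$$\delta=\mu^5,\qquad A=2(\pi+2)\mu,\qquad\kappa=32\pi\mu^4/e .$$
We work on the invariant set $\mathcal M=\{H=\log(1/\mu),\ I=0\}$.

**Conventions.** The size of the pair, $|\xi|$ or $\lambda$, is always sufficiently small in terms of $\mu$. Constants in $O(\cdot)$ are absolute, while those in $O_\mu(\cdot)$ may depend on $\mu$. The symbol $o(\cdot)$ refers to the size of the pair tending to $0$ with $\mu$ fixed, uniformly in all other variables.

### 4.2 Outer configurations

Call a configuration in $\mathcal M$ *outer* if $|z_1|\ge\delta$ and $|Z|\le|\xi|$. For $j=1,2$ write $z_j=\rho_je^{i\theta_j}$, with $\theta_1=\omega+\phi$, $\theta_2=\omega-\phi$ and $\phi\in[0,\pi)$. Put $\rho=\rho_1$, $r=2\mu|\xi|$, and
$$D=|z_1-z_2|^2=(\rho_1-\rho_2)^2+4\rho_1\rho_2\sin^2\phi,\qquad B=(1-\rho_1^2)(1-\rho_2^2),$$
$$u=\sqrt{B/(B+D)},\qquad v=\sqrt{D/(B+D)} .$$
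Note that $u^2+v^2=1$.

**Lemma 6.** *At outer configurations, for $j=1,2$,*
$$2\rho u\sin\phi=r(1+o(1)),\qquad v(1-\rho_j^2)=r(1+o(1)),\tag{4.4}$$
$$r\dot\rho=u^3\cos\phi+o(1),\qquad r\dot\phi=v^3+o(1),\qquad r\dot\omega=o(1),\tag{4.5}$$
$$\dot\xi/\xi=\frac i{2|\xi|^2}+O_\mu(1),\qquad\dot Z=o(1).\tag{4.6}$$

*Proof.* From $I=0$ we get $0<\rho_2-\rho_1=O_\mu(r^2)$. Since $|1-z_1\bar z_2|^2=B+D$,
$$H=H_0+\log(2|\xi|)+R,\qquad H_0=\tfrac12\log(D^{-1}+B^{-1}).$$
The remainder $R$ is smooth on the compact set $\{\delta\le|z_1|,|z_2|\le1,\ |z_3|,|z_4|\le\delta/2\}$, and it equals $2\log(\rho_1/\rho_2)$ when $z_3=z_4=0$. Thus $R=o(1)$ and $\nabla R=O_\mu(1)$.

The equation $H=\log(1/\mu)$ reads
$$u\sqrt D=v\sqrt B=re^R .$$
In particular $\sqrt D\ge r/2$ and $1-\rho_1^2\ge\sqrt B\ge r/2$. It follows that $\sqrt D=2\rho\sin\phi\,(1+o(1))$ and $\sqrt B=(1-\rho_j^2)(1+o(1))$. This proves (4.4).

Hamilton's equations are $\varepsilon_j\rho_j\dot\rho_j=-\partial_{\theta_j}H$ and $\varepsilon_j\rho_j\dot\theta_j=\partial_{\rho_j}H$. We have
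$$dH_0=-\frac{u^2}{2}\frac{dD}D-\frac{v^2}2\frac{dB}B,\qquad\partial_{\rho_j}D=O_\mu(D).$$
Hence
$$\dot\rho=\frac{u^2\rho_2\sin2\phi}D+O_\mu(1),\qquad\varepsilon_j\dot\theta_j=\frac{v^2}{1-\rho_j^2}+O_\mu(1).$$
Multiplying by $r$ and using (4.4) gives (4.5).

On $|z|\le\delta/2$ we have $f'=O_\mu(1)$. Moreover,
$$f(0)=\frac{1-\rho_2^2}{z_2}-\frac{1-\rho_1^2}{z_1}+2\bar Z=O_\mu(\sqrt{BD})+o(1)=o(1),$$
because $\sqrt{BD}=re^R\sqrt{B+D}$. Now (4.6) follows from (4.3). ∎

When $\rho=\delta$, (4.4) gives $v=o(1)$, $u=1+o(1)$ and $\sin\phi=o(1)$. By (4.5) there are two cases:

- *outgoing:* $\phi=o(1)$ and $\dot\rho>0$;
- *incoming:* $\phi=\pi-o(1)$ and $\dot\rho<0$.

In both cases,
$$h=ie^{i\omega}\rho\sin\phi+O_\mu(r^2)=i\mu|\xi|e^{i\omega}(1+o(1)).\tag{4.7}$$

**Coordinates on outgoing configurations.** For a small $\lambda_*=\lambda_*(\mu)>0$ let
$$\mathcal S=\{y=(\lambda,\chi,W)\in(0,\lambda_*]\times\mathbb R\times\mathbb C:\ |W|\le\mu\lambda\}.$$
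We claim that for each $y\in\mathcal S$ there is exactly one outgoing configuration $\mathbf z(y)$ with
$$z_1=\delta,\qquad\xi=\lambda e^{i\chi/2},\qquad Z=W-i\mu\lambda,$$
and that it depends continuously on $y$.

Indeed, $I=0$ determines $\rho_2$. It remains to solve $H=\log(1/\mu)$ for $\phi\in[0,\pi/2]$, where $z_2=\rho_2e^{-2i\phi}$. At $\phi=0$ we have $\sqrt D=O_\mu(\lambda^2)$, so $H>\log(1/\mu)$. At $\phi=\pi/2$ we have $H=\log\lambda+O_\mu(1)<\log(1/\mu)$. Every root gives an outgoing configuration, and at such a root the formula for $dH_0$ gives $r\,\partial_\phi H=-2\delta+o(1)<0$. So the root exists, is unique, and depends continuously on $y$.

Note that $\mathbf z(y)$ is $4\pi$-periodic in $\chi$.

### 4.3 One cycle

**Proposition 7.** *Let $y=(\lambda,\chi,W)\in\mathcal S$. The solution starting at $\mathbf z(y)$ exists up to a time $t_2=O(\lambda)$, $t_2>0$, at which it is again outgoing. On $[0,t_2]$ we have $|z_3|,|z_4|=O(\lambda)$. At some time in this interval both $z_1$ and $z_2$ are within $O(\lambda)$ of the unit circle. At another they are both within $O(\lambda/\mu)$ of the origin.*

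*There are continuous functions $\beta,\chi_*,\lambda^+,\chi^+$ (real) and $W^+$ (complex) on $\mathcal S$ such that, at time $t_2$,*
$$e^{-i\beta}z_1=\delta,\qquad e^{-i\beta}\xi=\lambda^+e^{i\chi^+/2},\qquad e^{-i\beta}Z=W^+-i\mu\lambda^+ .$$
*They satisfy, with an absolute constant $C_0>0$,*
$$\chi_*-\chi=\frac A\lambda\big(1+O(\mu^5)\big),\qquad|\chi^+-\chi_*|\le C_0\mu^5\frac A\lambda,\tag{4.8}$$
$$\log(\lambda^+/\lambda)=\kappa\sin\chi_*+E(y),\qquad E(y)=O(\mu^5),\tag{4.9}$$
$$e^{i\beta}W^+=W+Q(y),\qquad Q(y)=o(\lambda).\tag{4.10}$$

*Proof.* Throughout, $\lambda$ denotes the initial value of $|\xi|$, and $\chi(t)$ is the phase at time $t$, with $\chi(0)=\chi$.

**The outer phase.** Follow the solution as long as
$$\rho\ge\delta,\qquad\lambda/2\le|\xi|\le2\lambda,\qquad|Z|\le\lambda/2 .$$
By (4.4), it stays in a compact set of configurations and $\phi$ stays in $(0,\pi)$. Consider the bounded quantity
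$$\Sigma=\phi-(1-\rho)\cos\phi .$$
By (4.4), $u\sin\phi=o(1)$ and $v(1-\rho)=o(1)$. So (4.5) gives
$$r\dot\Sigma=v^3\big(1+(1-\rho)\sin\phi\big)+u^3\cos^2\phi+o(1)=u^3+v^3+o(1)\ge\tfrac12.\tag{4.11}$$
The phase therefore lasts a time $O(\mu\lambda)$. Since $\omega(0)=o(1)$, (4.5) and (4.6) show that during this time
$$|\xi|=\lambda(1+o(1)),\qquad Z=Z(0)+o(\lambda),\qquad\omega=o(1).$$
So the phase ends at a time $t_1>0$ with $\rho=\delta$, at an incoming configuration. By (4.7),
$$h(t_1)=i\mu\lambda+o(\lambda),\qquad(h+Z)(t_1)=W+o(\lambda).\tag{4.12}$$
At some intermediate time $\phi=\pi/2$. At that time (4.4) gives $u=o(1)$, and hence $1-\rho_j^2=O(\lambda)$ for $j=1,2$.

We now compute $t_1$. The quantity $\Sigma$ increases from $-(1-\delta)+o(1)$ to $\pi+1-\delta+o(1)$. Fix $\eta>0$. If $\min(u,v)<\eta$, then $u^3+v^3=1+O(\eta^2)$. If $\min(u,v)\ge\eta$, then (4.4) gives $1-\rho=o(1)$ and $\sin\phi=o(1)$, so $\Sigma$ lies within $o(1)$ of $\{0,\pi\}$. Integrate $dt=d\Sigma/\dot\Sigma$ using (4.11). Since $\eta$ is arbitrary,
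$$t_1=2\mu\lambda\big(\pi+2-2\delta+o(1)\big).$$
By (4.6), $\dot\chi=\lambda^{-2}(1+o(1))$. Therefore
$$\chi(t_1)-\chi(0)=\frac A\lambda\big(1+O(\mu^5)\big).\tag{4.13}$$

**The inner phase.** From $t_1$ on, follow the solution as long as
$$|z_1|\le\delta,\qquad|h-i\mu\lambda|\le\mu^2\lambda,\qquad\big||\xi|-\lambda\big|\le\mu\lambda,\qquad|Z|\le3\mu\lambda.\tag{4.14}$$
The last three inequalities are strict at $t_1$. Define
$$s=-2\lambda^{-2}\operatorname{Im}(Y\bar h),\qquad\langle s\rangle=\sqrt{1+s^2}.$$
The equation $I=0$ says that $\operatorname{Re}(Y\bar h)=-\frac12(|\xi|^2+|Z|^2)$. Hence $Y\bar h=-\frac{\lambda^2}2(1+is+O(\mu))$, that is,
$$Y=\frac\lambda{2\mu}(s-i)\big(1+O(\mu)\big).\tag{4.15}$$
In particular,
$$|h|=O(\mu^2|Y|),\qquad|z_3|,|z_4|\le2\lambda=O(\mu|Y|),\qquad s=O(\mu\delta/\lambda).$$
So the solution stays in a compact set of configurations. All four vortices lie in $|z|\le2\delta$, and $z_1-z_2$, $z_3$, $z_4$ are $O(\lambda)$. Consequently $g$ and $g'$ are $O(\lambda)$ in the unit disk.

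On the segment $[z_1,z_2]$ we have $p=O(|Y|^{-1})$ and $p'=O(|Y|^{-2})$. By (4.2),
$$\dot Y=-\frac i{2\bar h}+O(|Y|^{-1}),\qquad\dot h=O(|h||Y|^{-2}).$$
Thus $\frac d{dt}(Y\bar h)=-\frac i2+O(\mu^2)$, and
$$\lambda^2\dot s=1+O(\mu^2),\qquad\frac{dh}{ds}=O\big(\mu^3\lambda\langle s\rangle^{-2}\big).\tag{4.16}$$
So the phase lasts a time $O(\mu\delta\lambda)$, and $h=i\mu\lambda+O(\mu^3\lambda)$ throughout.

Next, $2(h+Z)=\sum\varepsilon_jz_j$. By (4.1), the derivative of this sum has modulus $|\sum\varepsilon_jg(z_j)|=O(\lambda)$. With (4.12) this gives
$$h+Z=W+o(\lambda),\tag{4.17}$$
and hence $|Z|\le2\mu\lambda+O(\mu^3\lambda)$.

For the pair, note that $f(z)=\frac{2h}{(z-Y)^2-h^2}+g(z)$. On $|z|\le2\lambda$ we therefore have $f'=4hY^{-3}(1+O(\mu))+O(\lambda)$. By (4.3) and (4.15),
$$\lambda^2\,\frac{\dot{\bar\xi}}{\bar\xi}=-\frac{i\lambda^2}{2|\xi|^2}+\frac{32\mu^4e^{i\chi(t)}}{(s-i)^3}\big(1+O(\mu)\big)+O(\lambda^3).$$
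Take imaginary and real parts, and use (4.16):
$$\frac{d\chi}{ds}=1+O(\mu),\qquad\frac{d\log|\xi|}{ds}=32\mu^4\operatorname{Re}\frac{e^{i\chi(t)}}{(s-i)^3}+O\big(\mu^5\langle s\rangle^{-3}+\lambda^3\big).\tag{4.18}$$
In particular $|\xi|=\lambda(1+O(\mu^4))$.

We have shown that the last three inequalities in (4.14) remain strict. So the phase ends at a time $t_2>t_1$ with $|z_1|=\delta$ and $\frac d{dt}|z_1|\ge0$. This configuration is outer, and hence outgoing.

By (4.15), $|s|\asymp\mu\delta/\lambda$ at $t_1$ and at $t_2$. Also
$$\frac d{dt}|z_1|^2=2\operatorname{Re}(z_1\dot{\bar z}_1)=\frac{s+O(\mu\langle s\rangle)}{2\mu^2},$$
so $s(t_1)<0<s(t_2)$. By (4.15), $z_1(t_2)=\delta e^{i\beta}$ with $\beta=O(\mu)$. Let $t_*\in(t_1,t_2)$ be the time at which $s=0$. At that time $|z_1|,|z_2|=O(\lambda/\mu)$.

**The return map.** Define
$$\chi_*=\chi(t_*),\quad\chi^+=\chi(t_2)-2\beta,\quad\lambda^+=|\xi(t_2)|,\quad W^+=e^{-i\beta}Z(t_2)+i\mu\lambda^+ .$$
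The crossings at $t_1,t_*,t_2$ are transversal, so these functions and $\beta$ are continuous in $y$.

By (4.18), $\chi(t)$ varies by $O(\mu\delta/\lambda)=O(\mu^5A/\lambda)$ on $[t_1,t_2]$. Together with (4.13), this gives (4.8).

At $t_2$ we have $e^{i\omega}=e^{i\beta}+o(1)$. So (4.7) gives $e^{i\beta}W^+=(h+Z)(t_2)+o(\lambda)$, and (4.10) follows from (4.17).

Finally, (4.18) gives $e^{i\chi(t)}=e^{i(\chi_*+s)}+O(\mu|s|)$. Insert this into the second equation of (4.18) and integrate. Since $|s|\langle s\rangle^{-3}$ is integrable and the endpoints tend to $\pm\infty$ as $\lambda\to0$,
$$\log\frac{\lambda^+}\lambda=32\mu^4\operatorname{Re}\Big(e^{i\chi_*}\int_{\mathbb R}\frac{e^{is}\,ds}{(s-i)^3}\Big)+O(\mu^5)+o(1).$$
By the residue theorem, the integral equals $-\pi i/e$. This proves (4.9). ∎

### 4.4 Infinitely many cycles

Choose $L_0\le\lambda_*/2$ sufficiently small in terms of $\mu$. For $n\ge0$ put $L_n=L_0e^{-n\kappa/2}$, and let $M_n$ be a point of $4\pi\mathbb Z$ nearest to $A/L_n$.

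Let $\mathcal K$ be the set of sequences $(\ell_n,\sigma_n,\chi_n,W_n)_{n\ge0}$ in $\mathbb R^3\times\mathbb C$ such that
$$|\ell_n|\le\frac\kappa{10},\qquad|\sigma_n|\le\frac\pi2,\qquad|\chi_n|\le3C_0\mu^5\frac A{L_n},\qquad|W_n|\le\frac{\mu L_n}2 .$$
This set is convex, and it is compact in the product topology. For such a sequence put $\lambda_n=L_ne^{\ell_n}$ and $y_n=(\lambda_n,\chi_n,W_n)$. Then $y_n\in\mathcal S$. Define a new sequence by
$$\begin{aligned}\hat\ell_n&=\ell_n+\log\frac{\chi_*(y_n)}{M_n+\sigma_n},\\ \hat\sigma_n&=\arcsin\frac{\log(\lambda_{n+1}/\lambda_n)-E(y_n)}\kappa,\\ \hat\chi_0&=0,\qquad\hat\chi_{n+1}=\sigma_n+\chi^+(y_n)-\chi_*(y_n),\\ \hat W_n&=e^{i\beta(y_n)}W_{n+1}-Q(y_n).\end{aligned}$$

We check that the new sequence is well defined and belongs to $\mathcal K$. Recall that $\kappa\asymp\mu^4$.

1. By (4.8) and the bound on $\chi_n$, we have $\chi_*(y_n)=\frac A{\lambda_n}(1+O(\mu^5))$. Also $M_n+\sigma_n=\frac A{L_n}(1+o(1))$. Hence $\hat\ell_n=O(\mu^5)$, and so $|\hat\ell_n|\le\kappa/10$.
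2. The argument of $\arcsin$ equals $-\frac12+(\ell_{n+1}-\ell_n)/\kappa+O(\mu)$, which lies in $(-1,0)$.
3. By (4.8), $|\hat\chi_{n+1}|\le\frac\pi2+2C_0\mu^5A/L_n\le3C_0\mu^5A/L_{n+1}$.
4. By (4.10), $|\hat W_n|\le\frac12\mu L_ne^{-\kappa/2}+o(L_n)\le\frac12\mu L_n$.

Each new coordinate depends continuously on finitely many old ones. By the Schauder–Tychonoff theorem, the map has a fixed point in $\mathcal K$.

At the fixed point, the first equation gives $\chi_*(y_n)=M_n+\sigma_n$, so $\sin\chi_*(y_n)=\sin\sigma_n$. The other three equations, combined with (4.9) and (4.10), then give
$$\lambda^+(y_n)=\lambda_{n+1},\qquad\chi^+(y_n)=\chi_{n+1}+M_n,\qquad W^+(y_n)=W_{n+1}.$$
Since $M_n\in4\pi\mathbb Z$, the uniqueness statement in §4.2 shows that the cycle starting at $\mathbf z(y_n)$ ends at $e^{i\beta(y_n)}\mathbf z(y_{n+1})$.

By rotation invariance, the solution starting at $\mathbf z(y_0)$ performs infinitely many cycles. Their total duration is
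$$T=\sum_{n\ge0}O(\lambda_n)<\infty .$$
During the $n$-th cycle, $|z_3|,|z_4|=O(\lambda_n)$. In the same cycle, $z_1$ and $z_2$ come within $O(\lambda_n)$ of the unit circle and within $O(\lambda_n/\mu)$ of the origin. Since $\lambda_n\to0$, Theorem 3 follows. ∎

## References

- [CZ] K. L. Chung, Z. Zhao, *From Brownian Motion to Schrödinger's Equation*, Springer, 1995.
- [D] M. Donati, Two-dimensional point vortex dynamics in bounded domains: global existence for almost every initial data, *SIAM J. Math. Anal.* 54 (2022).
- [DG] M. Donati, L. Godard-Cadillac, Hölder regularity for collapses of point vortices, arXiv:2111.14230.
- [DGI] M. Donati, L. Godard-Cadillac, D. Iftimie, On the dynamics of point vortices with positive intensities collapsing with the boundary, arXiv preprint, March 2024.
- [DGK] T. D. Drivas, D. Glukhovskiy, B. Khesin, Pensive billiards, point vortices, and the silver ratio, arXiv:2408.03279.
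- [FW] J. Fejoz, Q. Wang, On the dynamics of two vortices in a domain, arXiv:2611.37638.
- [G] J. L. Gerver, The existence of pseudocollisions in the plane, *J. Differential Equations* 89 (1991).
- [GP] F. Grotto, U. Pappalettera, Burst of point vortices and non-uniqueness of 2D Euler equations, *Arch. Ration. Mech. Anal.* 245 (2022).
- [Sc] M. Schiffer, Hadamard's formula and variation of domain-functions, *Amer. J. Math.* 68 (1946).
- [St] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
- [X] Z. Xia, The existence of noncollision singularities in Newtonian systems, *Ann. of Math.* 135 (1992).
- [Y1] C. Yang, On the finite-time singularities of point-vortex systems I: the half-plane, arXiv:2611.01014.
- [Y2] C. Yang, On the finite-time singularities of point-vortex systems II: upper right quadrant, arXiv:2611.30946.
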